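\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{rhi}{Reverse Hypercontractive Inequality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bn}{\{-1,1\}^n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
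\newcommand{\proves}[1]{\vdash_{#1}}
\newcommand{\FR}[2]{\mathrm{FR}^{#1}_{#2}}

\begin{document}

\title{Reverse hypercontractivity via degree-$4$ SOS,\\ and a threshold at correlation $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the reverse hypercontractive inequality $\la f,T_\rho g\ra\ge\|f\|_q\|g\|_q$, with $0<\rho\le 1-q$, has a sum-of-squares (SOS) proof of constant degree. Kauers, O'Donnell, Tan, and Zhou gave a proof of degree $2/q$ when $1/q$ is an even integer. We show that degree~$4$ suffices for every real $q\le 1/2$, with no loss in any parameter, and that degree $\Omega(n)$ is necessary on $\bn$ for every $q>1/2$. Here functions are encoded by $0/1$ indeterminates, and the power $1/q$ is expressed through its tangent lines. The upper bound is proved by complex interpolation and the lower bound by Grothendieck's inequality.

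We also extend the polynomial inequality of Kauers et al.\ to unequal even exponents, for the optimal range of~$\rho$, by a short proof that needs no computer algebra. As an application of the main theorem, we obtain a degree-$4$ proof of the density Frankl--R\"odl theorem with an exponentially small error term.
\end{abstract}

\section{Introduction}

Reverse hypercontractivity says that noise cannot keep two large subsets of the hypercube apart. Let $T_\rho$ be the noise operator on $\bn$, so that $\la f,T_\rho g\ra=\E[f(x)g(y)]$ for a $\rho$-correlated pair $(x,y)$, and write $\|f\|_p=\E[|f|^p]^{1/p}$. The inequality is due to Borell~\cite{Bor82}. We use the two-function form of Mossel et al.~\cite{MOR+06}.

\begin{rhi}
Let $f,g:\bn\to\R^{\ge0}$, let $0<p,q\le 1$, and let $0\le\rho\le\sqrt{(1-p)(1-q)}$. Then $\la f,T_\rho g\ra\ge\|f\|_p\|g\|_q$.
\end{rhi}

Most applications take $p=q=1-\rho$. For sets $A,B\subseteq\bn$ of densities $\alpha,\beta$ this gives
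\begin{equation}\label{eq:sets}
  \Pr[x\in A,\ y\in B]\ \ge\ (\alpha\beta)^{1/(1-\rho)},
\end{equation}
and opposite Hamming balls show that the exponent is best possible.

\subsection{Sum-of-squares proofs of reverse hypercontractivity}

The SOS proof system~\cite{GV01} describes what the semidefinite programming hierarchy of Lasserre and Parrilo~\cite{Las00,Par00} can certify. Proofs of degree~$d$ in $N$ indeterminates correspond to programs of size $N^{O(d)}$. Many integrality gap instances for weaker relaxations are analyzed using hypercontractivity, so one would like to know the SOS degree of such inequalities.

Barak et al.~\cite{BBH+12} proved $(2,4)$-hypercontractivity in degree~$4$. SOS proofs of the KKL Theorem~\cite{OZ13} and of Majority Is Stablest~\cite{DMN13} followed, the latter with a degree that depends on the permitted error. More recently, Bafna, Hsieh, and Kothari~\cite{BHK24} certified vertex expansion of the noisy hypercube. For reverse hypercontractivity itself, the best published result we know is that of Kauers, O'Donnell, Tan, and Zhou. Below, $\proves{d}$ denotes provability in degree~$d$.

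\begin{theorem}[\cite{KOTZ16}]\label{thm:kotz}
Let $k\in\N^+$ and $0\le\rho\le1-\frac1{2k}$. With the values $f(x),g(x)$ as indeterminates,
\[
  \proves{4k}\quad \la f^{2k},T_\rho (g^{2k})\ra\ \ge\ \E[f]^{2k}\E[g]^{2k}.
\]
\end{theorem}

This certifies~\eqref{eq:sets} with the exponent rounded up to an even integer, in a degree that tends to infinity as $\rho\to1$. It treats only $p=q$. Its proof relies on computer algebra, and the authors asked for a more conceptual one.

\subsection{Our results}

To state the inequality for real $q$ we must express real powers by polynomials, which we do in two standard ways.

First, we encode functions as one encodes assignments to a constraint satisfaction problem. Fix any finite set $V\subset(0,\infty)$ of permitted nonzero values. For $x\in\bn$ and $v\in V$, the indeterminate $f_v(x)$ indicates that $f(x)=v$. The axioms $\calA_V$ are
\[
  f_v(x)^2=f_v(x),\qquad f_v(x)f_{v'}(x)=0\quad(v\ne v'),
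\]
together with the same equations for $g$. The $s$th power of $f(x)$ is then represented by the linear form
\[
  f^{[s]}(x)=\sum_{v\in V}v^sf_v(x),
\]
and $f$ means $f^{[1]}$. The main case is $V=\{1\}$, in which $f$ and $g$ indicate sets and $f^{[s]}=f$ for all~$s$. We write $\calB$ for these Boolean axioms.

Second, for $\kappa>1$ the convex function $X^\kappa$ on $[0,\infty)$ is the supremum of its tangent lines
\[
  L_{\kappa,\eta}(X)=\eta^\kappa+\kappa\eta^{\kappa-1}(X-\eta),\qquad \eta>0.
\]
So the case $p=q$ of reverse hypercontractivity is equivalent to the family of inequalities in our main theorem.

\paragraph{Degree $4$ suffices for $q\le1/2$.}

\begin{theorem}\label{thm:main}
Let $0<q\le\frac12$ and $0\le\rho\le1-q$ be real numbers. For all $n$, $V$, and $\eta>0$,
\[
  \calA_V\quad\proves{4}\quad \la f,T_\rho g\ra\ \ge\ L_{1/q,\eta}\bigl(\E[f^{[q]}]\E[g^{[q]}]\bigr).
\]
\end{theorem}

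In particular, degree~$4$ certifies~\eqref{eq:sets} with its sharp exponent for all $\frac12\le\rho<1$. By comparison, Theorem~\ref{thm:kotz} needs degree $200$ at $\rho=0.99$. At $\rho=0.51$ it needs degree~$8$ and gives the exponent~$4$ in place of $2.04\ldots$

The proof, in Section~\ref{sec:main}, uses neither a two-point inequality nor induction on~$n$. We bound $|\la f,T_\zeta g\ra|^2$ for complex $\zeta$ on two tangent circles, and then interpolate between them. The method of interpolation is Stein's~\cite{Ste56}, and complex noise parameters go back to Beckner~\cite{Bec75}. De, Nadimpalli, and Servedio~\cite{DNS22} earlier applied complex analysis to $\zeta\mapsto\la f,T_\zeta g\ra$ in order to prove correlation inequalities.

\paragraph{No constant degree suffices for $q>1/2$.}
One would hope to extend Theorem~\ref{thm:main} to all $q<1$, perhaps with a larger constant degree. In Section~\ref{sec:lower} we show that this is impossible.

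\begin{theorem}\label{thm:lower}
For all $0<\rho<1$ and $1<\kappa<2$ there is $c>0$ with the following property. If $e^{-cn}\le\eta\le c$ and
\begin{equation}\label{eq:boolean}
  \calB\quad\proves{d}\quad \la f,T_\rho g\ra\ \ge\ L_{\kappa,\eta}(\E[f]\E[g]),
\end{equation}
then $d\ge c\ln(1/\eta)$. In particular, proving~\eqref{eq:boolean} for all $\eta$ requires degree $\Omega(n)$.
\end{theorem}

This determines the exponent that each fixed degree can certify. Let $\kappa_d(\rho)$ be the infimum of those $\kappa>1$ for which~\eqref{eq:boolean} holds for all $n$ and all $\eta>0$.

\begin{corollary}\label{cor:exact}
Let $0<\rho<1$. Then $\kappa_d(\rho)=\infty$ for $d\le3$, and
\[
  \kappa_d(\rho)=\max\Bigl\{2,\ \frac1{1-\rho}\Bigr\}\qquad\text{for every } d\ge4.
\]
\end{corollary}

\paragraph{Unequal exponents.}
Our next result is in the setting of Theorem~\ref{thm:kotz}, with real indeterminates and no axioms. For any two even exponents, the inequality has an SOS proof whenever it is true.

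\begin{theorem}\label{thm:unequal}
Let $k,\ell,n\in\N^+$ and $0\le\rho\le\sqrt{(1-\frac1{2k})(1-\frac1{2\ell})}$. Then
\[
  \proves{2k+2\ell}\quad \la f^{2k},T_\rho (g^{2\ell})\ra\ \ge\ \E[f]^{2k}\E[g]^{2\ell}.
\]
For larger $\rho$ the inequality is false.
\end{theorem}

The proof, in Section~\ref{sec:unequal}, writes the two-point polynomial as the trace of a product of two positive semidefinite $2\times2$ matrices. For $k=\ell$ it is the ``human proof'' requested in~\cite{KOTZ16}.

\subsubsection{Application to counting edges in the Frankl--R\"odl graph}

Suppose $(1-\gamma)n$ is an even integer. The graph $\FR n\gamma$ joins two points of $\bn$ when their Hamming distance is exactly $(1-\gamma)n$.

\paragraph{Previous work.}
Frankl and R\"odl~\cite{FR87} showed that for fixed $\gamma$ the independent sets of this graph have exponentially small density. Benabbas, Hatami, and Magen~\cite{BHM12} proved a density version: for fixed $\gamma<1/2$, a set of density $\alpha$ spans at least a $2(\alpha/2)^{1/\gamma}-o_n(1)$ fraction of the edges. Farhangi~\cite{Far26} gives a proof with error term $O_\gamma(\log^2n/n)$. Kauers et al.\ carried out the argument of~\cite{BHM12} in degree $4\lceil\frac1{4\gamma}\rceil$, for $\gamma\ge1/\log n$.

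\paragraph{Our result.}
In Section~\ref{sec:fr} we deduce the following from Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:fr}
Let $0<\gamma\le\frac14$ with $(1-\gamma)n$ a positive even integer. Let $0<\eps\le\frac12$ and $0<\alpha\le1$. Then, with $(x,y)$ a uniformly random edge of $\FR n\gamma$,
\[
  \calB\cup\{\E[f]\ge\alpha\}\quad\proves{4}\quad
  \E[f(x)f(y)]\ \ge\ 3(\alpha/2)^{\max\{8,\,(1+\eps)/\gamma\}}-4\gamma n\,e^{-\eps^2\gamma n/40}.
\]
\end{theorem}

For $\gamma\le1/8$ the exponent is within a factor $1+\eps$ of the value $1/\gamma$ attained by small Hamming balls. For fixed $\eps$ and $\gamma\gg n^{-1/2}$, the main term dominates down to $\alpha=e^{-\Omega(\gamma^2n)}$. This range is optimal up to the constant in the exponent, since there are independent Hamming balls of density $e^{-O(\gamma^2n)}$.

\section{Preliminaries}

\paragraph{The SOS proof system.}
We use the notation of~\cite{OZ13,KOTZ16}.

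\begin{definition}
Let $A$ consist of real polynomial inequalities $q_i\ge0$ and equations $r_j=0$. We write $A\proves{d}p\ge p'$ if
\[
  p-p'=u_0+\sum_iu_iq_i+\sum_jv_jr_j,
\]
where $u_0$ and the $u_i$ are sums of squares, the $v_j$ are polynomials, and every summand has degree at most~$d$. Such an identity is a \emph{certificate}. We write $p\equiv p'$ when only the last sum is needed.
\end{definition}

Indeterminates are always real, but we sometimes use polynomials $P$ with complex coefficients. Conjugation acts on the coefficients, so $|P|^2=(\Re P)^2+(\Im P)^2$ is a real sum of squares.

\paragraph{Analysis of Boolean functions.}
Our functions on $\bn$ may take polynomials as values. We set $\la F,G\ra=\E[FG]$, with \emph{no} conjugation. For $\zeta\in\C$ we set $T_\zeta F=\sum_S\zeta^{|S|}\wh F(S)\chi_S$, where $\chi_S(x)=\prod_{i\in S}x_i$. For real $\rho\in[0,1]$ we have $\la F,T_\rho G\ra=\E[F(x)G(y)]$, where the pairs $(x_i,y_i)$ are independent, with uniform marginals and $\E[x_iy_i]=\rho$.

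A \emph{$\rho$-random restriction} $z$ fixes each coordinate independently with probability $\rho$ to a uniformly random sign. We write $F_z$ for the resulting function of the free coordinates.

\begin{fact}\label{fact:restrict}
If $z$ is a $\rho$-random restriction and $\omega\in\C$, then
$\la F,T_{\rho+(1-\rho)\omega}G\ra=\E_z\la F_z,T_\omega G_z\ra$.
\end{fact}
\begin{proof}
By bilinearity take $F=\chi_S$ and $G=\chi_{S'}$. Both sides factor over the coordinates. A coordinate contributes $1$, $0$, or $\rho+(1-\rho)\omega$ according as it lies in neither, one, or both of $S,S'$.
\end{proof}

\paragraph{Standard facts.}
Certificates can be added, and also integrated.

\begin{fact}\label{fact:average}
Let $\nu$ be a probability measure. Suppose $A\proves{d}p_w\ge0$ for each $w$, by certificates whose coefficients are bounded and measurable in~$w$. Then $A\proves{d}\int p_w\,d\nu(w)\ge0$.
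\end{fact}

Here the coefficients of a certificate are those of the $v_j$ and the entries of positive semidefinite Gram matrices for the $u_i$. The fact follows by integrating them. We also use four classical results.

\begin{fact}[Poisson formula for a strip; see~\cite{Wid61}]\label{fact:poisson}
Let $a<c\le b$. There is a probability measure $\nu$ on the two lines $\Re w=a$ and $\Re w=b$, giving mass $\frac{c-a}{b-a}$ to the second, such that $\varphi(c)=\int\varphi\,d\nu$ whenever $\varphi$ is bounded and continuous on $\{a\le\Re w\le b\}$ and analytic inside. (For $c=b$ it is a point mass.)
\end{fact}

\begin{fact}[Grothendieck's inequality, with constant below $2$~\cite{Kri79}]\label{fact:groth}
Let $(U_x)$ and $(W_y)$ be finite families of real vectors of norm at most~$1$. There are jointly distributed random signs $a(x),b(y)$ with $U_x\cdot W_y=2\E[a(x)b(y)]$ for all $x,y$.
\end{fact}

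\begin{fact}[Markov, Bernstein; see~\cite{BE95}]\label{fact:markov}
Let $P$ be a real univariate polynomial of degree at most~$D$. Then $|P'(0)|\le2D^2\max_{[0,1]}|P|$. Also, $|P|\le(1+\sqrt2)^D\max_{[-1,1]}|P|$ on the complex unit circle, so each coefficient of $P$ is at most $3^D\max_{[-1,1]}|P|$ in absolute value.
\end{fact}

\begin{fact}[Choi, Lam, and Reznick~\cite{CLR80}]\label{fact:clr}
Let $M$ be a symmetric matrix of real forms of degree $2k$ in two indeterminates, positive semidefinite at every real point. Then $M=\sum_iu_iu_i^{\top}$ for finitely many vectors $u_i$ of real forms of degree~$k$.
\end{fact}

\section{The reverse hypercontractive inequality in degree 4}\label{sec:main}

We prove Theorem~\ref{thm:main}, beginning with an inequality that holds on a disc of complex noise parameters.

\begin{lemma}\label{lem:disc}
Let $0\le\rho<1$ and let $\zeta\in\C$ satisfy $|\zeta-\rho|\le1-\rho$. Let $F(x),G(x)$, for $x\in\bn$, be linear forms with complex coefficients. Then
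\[
  \proves{4}\quad|\la F,T_\zeta G\ra|^2\ \le\ \la|F|^2,T_\rho(|G|^2)\ra.
\]
The certificate depends continuously on $\zeta$ and on the coefficients of $F$ and $G$.
\end{lemma}
\begin{proof}
First let $\rho=0$, so that $|\zeta|\le1$. Put $A_S=\wh F(S)$ and $B_S=\zeta^{|S|}\wh G(S)$. By the identities of Parseval and Lagrange,
\[
  \E[|F|^2]\E[|G|^2]-|\la F,T_\zeta G\ra|^2
  =\frac12\sum_{S,S'}\bigl|A_S\overline{B_{S'}}-A_{S'}\overline{B_S}\bigr|^2
  +\sum_{S,S'}\bigl(1-|\zeta|^{2|S'|}\bigr)\bigl|\wh F(S)\wh G(S')\bigr|^2,
\]
which is a sum of squares of degree~$4$.

In general, write $\zeta=\rho+(1-\rho)\omega$ with $|\omega|\le1$. Let $z$ be a $\rho$-random restriction and put $H_z=\la F_z,T_\omega G_z\ra$. Fact~\ref{fact:restrict}, used with $\omega$ and with~$0$, gives
\[
  \la F,T_\zeta G\ra=\E_z[H_z],\qquad
  \la|F|^2,T_\rho(|G|^2)\ra=\E_z\bigl[\E[|F_z|^2]\E[|G_z|^2]\bigr].
\]
The difference of the two sides in the lemma is therefore
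\[
  \E_z\Bigl[\E[|F_z|^2]\E[|G_z|^2]-|H_z|^2\Bigr]+\E_z\Bigl[\bigl|H_z-\la F,T_\zeta G\ra\bigr|^2\Bigr].
\]
The first term is a sum of squares by the case $\rho=0$, and the second is visibly one.
\end{proof}

The discs in Lemma~\ref{lem:disc} are all tangent at $\zeta=1$. The substitution $\zeta=1-1/w$ turns their boundaries into parallel lines, between which we can interpolate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write
\[
  \kappa=1/q\ge2,\qquad X=\E[f^{[q]}]\E[g^{[q]}],\qquad Y=\la f,T_\rho g\ra.
\]
For $w$ in the strip $\frac12\le\Re w\le\frac\kappa2$, define the quadratic polynomial
\[
  \Phi(w)=\eta^{-w}\,\bigl\la f^{[qw]},\,T_{1-1/w}\,g^{[qw]}\bigr\ra .
\]
Its coefficients are analytic in $w$. They are bounded on the strip, because $\Re w$ is bounded and $|1/w|\le2$. The point $w=1$ lies in the strip, and $\Phi(1)=X/\eta$.

We bound $|\Phi|^2$ on the two boundary lines. For any $t\in\C$,
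\[
  |f^{[t]}(x)|^2-f^{[2\Re t]}(x)
  =\sum_vv^{2\Re t}\bigl(f_v(x)^2-f_v(x)\bigr)+\sum_{u\ne v}\Re\bigl(u^t\overline{v^t}\bigr)f_u(x)f_v(x),
\]
and similarly for $g$. Hence, in degree~$4$,
\begin{equation}\label{eq:modulus}
  |f^{[t]}(x)|^2\,|g^{[t]}(y)|^2\ \equiv\ f^{[2\Re t]}(x)\,g^{[2\Re t]}(y).
\end{equation}
Moreover, if $\Re w=s/2$ with $s>0$, then $|w-s|=|w|$, and so
\begin{equation}\label{eq:circle}
  \Bigl|\Bigl(1-\frac1w\Bigr)-\Bigl(1-\frac1s\Bigr)\Bigr|=\frac1s.
\end{equation}

On the left line, \eqref{eq:circle} gives $|1-1/w|=1$. Lemma~\ref{lem:disc} with correlation $0$, followed by~\eqref{eq:modulus}, yields
\begin{equation}\label{eq:left}
  \calA_V\quad\proves{4}\quad|\Phi(w)|^2\le\eta^{-1}X\qquad(\Re w=\tfrac12).
\end{equation}
On the right line, \eqref{eq:circle} gives $|(1-1/w)-\rho|\le q+(1-q-\rho)=1-\rho$. Lemma~\ref{lem:disc} with correlation $\rho$, followed by~\eqref{eq:modulus}, yields
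\begin{equation}\label{eq:right}
  \calA_V\quad\proves{4}\quad|\Phi(w)|^2\le\eta^{-\kappa}Y\qquad(\Re w=\tfrac\kappa2).
\end{equation}
These certificates are continuous in $w$. They are also bounded, since $1-1/w$ and the numbers $v^{qw}$ stay in compact sets.

Let $\nu$ be the measure of Fact~\ref{fact:poisson} for the point $w=1$. It gives the right line mass $\frac1{\kappa-1}$. Applying the Poisson formula to each coefficient gives $\Phi(1)=\int\Phi\,d\nu$, and hence the polynomial identity
\[
  \int|\Phi(w)|^2\,d\nu(w)-\Phi(1)^2=\int|\Phi(w)-\Phi(1)|^2\,d\nu(w).
\]
The right side is a sum of squares by Fact~\ref{fact:average}. Put $Z=X/\eta$. Integrating~\eqref{eq:left} and~\eqref{eq:right}, we obtain
\[
  \calA_V\quad\proves{4}\quad Z^2\ \le\ \frac{\kappa-2}{\kappa-1}\,Z+\frac1{\kappa-1}\,\eta^{-\kappa}Y.
\]
This rearranges to
\[
  \calA_V\quad\proves{4}\quad\eta^{-\kappa}Y\ \ge\ 1+\kappa(Z-1)+(\kappa-1)(Z-1)^2.
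\]
Dropping the last square and multiplying by $\eta^\kappa$ gives $Y\ge L_{\kappa,\eta}(X)$.
\end{proof}

\begin{remark}
The same proof works on any finite product probability space, where $T_\rho$ resamples each coordinate with probability $1-\rho$. One replaces the characters by a product orthonormal basis that contains the constant function in each factor. Reverse hypercontractivity in this generality was first established by Mossel, Oleszkiewicz, and Sen~\cite{MOS13}.
\end{remark}

\section{A degree lower bound for $q>1/2$}\label{sec:lower}

Theorem~\ref{thm:lower} follows from a constraint on all linear lower bounds that SOS can prove. Roughly, in constant degree a slope of $\lambda$ forces an additive loss of order~$\lambda^2$.

\begin{proposition}\label{prop:slope}
Let $0<\rho<1$ and $\lambda,\mu\ge0$, and suppose that
\[
  \calB\quad\proves{d}\quad\la f,T_\rho g\ra\ge\lambda\E[f]\E[g]-\mu.
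\]
Then for every $m\in\N^+$,
\[
  \lambda\,(\rho/2)^{2m}\ \le\ (m/n)^m+200^d\sqrt{\mu(1+\mu)}.
\]
\end{proposition}

We first draw the consequences, and then prove the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\kappa/2>\kappa-1$, we can fix $\eps\in(0,1)$ so small that
\[
  \eps^{\kappa/2}\ \le\ b:=\eps^{\kappa-1}\rho^2/8.
\]
Suppose $\eps^{bn}\le\eta\le\eps$. Choose the integer $m$ with $\eps^{m+1}<\eta\le\eps^m$, so that $1\le m\le bn$. The line $L_{\kappa,\eta}$ has
\[
  \lambda=\kappa\eta^{\kappa-1}\ge\eps\cdot\eps^{(\kappa-1)m},\qquad
  \mu=(\kappa-1)\eta^\kappa\le b^{2m}\le1.
\]
Proposition~\ref{prop:slope} gives $\eps(2b)^m\le b^m+2\cdot200^db^m$. Hence $200^d\ge\eps2^m/3$. As $m>\ln(1/\eta)/\ln(1/\eps)-1$, the theorem holds for a small enough $c=c(\rho,\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Let $d\ge4$. Theorem~\ref{thm:main} with $q=\min\{\frac12,1-\rho\}$ gives the upper bound, and Theorem~\ref{thm:lower} gives $\kappa_d(\rho)\ge2$.

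For $\kappa<1/(1-\rho)$ the inequality is false. Indeed, let $f$ indicate $\{\sum_ix_i\ge a\sqrt n\}$ and let $g(y)=f(-y)$. Then $\la f,T_\rho g\ra\le\Pr[\sum_i(x_i-y_i)\ge2a\sqrt n]$. By the central limit theorem, the limit of this probability as $n\to\infty$ is at most $e^{-a^2/(1-\rho)}$. The limit of $\E[f]\E[g]$ is $e^{-(1+o(1))a^2}$ for large~$a$.

Finally, let $d\le3$. A certificate for slope $\lambda$ and loss $\mu$ gives a vector-valued \emph{affine} map $p$ with $\|p(f,g)\|^2=\la f,T_\rho g\ra-\lambda\E[f]\E[g]+\mu$ at Boolean points. On constant functions we have $p(1,1)=p(1,0)+p(0,1)-p(0,0)$, so $1-\lambda+\mu\le9\mu$. For any $\kappa>1$ this fails for $L_{\kappa,\eta}$ as $\eta\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:slope}}

We will differentiate the certificate at $g=0$ in the direction of each point~$y$. We then evaluate the result at a function $f$ chosen according to~$y$. The next lemma bounds the cost of letting $f$ depend on~$y$.

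\begin{lemma}\label{lem:decouple}
Let $I,J$ be finite sets. Let $(R_y)_{y\in J}$ be real polynomials of degree at most $d$ on $\R^I$ such that $\sum_y|R_y(f)|\le M$ for all $f\in[0,1]^I$. Let $F_y(x)=U_x\cdot W_y$ for vectors $U_x,W_y$ of norm at most~$1$. Then
\[
  \sum_y|R_y(F_y)|\ \le\ 2\cdot41^dM.
\]
\end{lemma}
\begin{proof}
Put $u_y=2F_y-1$. Take the random signs of Fact~\ref{fact:groth}, and with probability $1/5$ replace them by the constants $a=1$, $b=-1$. The resulting random signs satisfy $u_y(x)=5\E[a(x)b(y)]$.

Let $Q(u)=\bigl(R_y(\frac{1+u}2)\bigr)_{y\in J}$. Its $\ell_1$ norm is at most $M$ on $[-1,1]^I$. Let $Q_j$ be its homogeneous part of degree~$j$. Applying Fact~\ref{fact:markov} to $t\mapsto\sum_y\pm Q(tu)_y$, for each choice of signs, shows that $\|Q_j(u)\|_{\ell_1}\le3^dM$ on $[-1,1]^I$.

For $j\ge1$, let $\Lambda_j$ be the symmetric $j$-linear map with $\Lambda_j(u,\dots,u)=Q_j(u)$. With independent uniform signs $\theta_i$, the polarization formula reads
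\[
  \Lambda_j(a_1,\dots,a_j)=\frac1{j!}\E_\theta\Bigl[\theta_1\cdots\theta_j\,Q_j\Bigl(\sum_i\theta_ia_i\Bigr)\Bigr].
\]
For sign vectors $a_i$ it follows that $\|\Lambda_j(a_1,\dots,a_j)\|_{\ell_1}\le\frac{j^j}{j!}3^dM\le e^j3^dM$. Now take independent copies $(a_i,b_i)$ of $(a,b)$. By multilinearity,
\[
  Q_j(u_y)_y=5^j\,\E\bigl[b_1(y)\cdots b_j(y)\,\Lambda_j(a_1,\dots,a_j)_y\bigr].
\]
The $a_i$ do not depend on $y$, so $\sum_y|Q_j(u_y)_y|\le(5e)^j3^dM$. This bound also holds for $j=0$. Sum over $0\le j\le d$ and use $15e<41$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
The certificate provides a vector $p(f,g)$ of multilinear polynomials of degree at most $d/2$ such that, for all Boolean $f$ and $g$,
\[
  \|p(f,g)\|^2=\la f,T_\rho g\ra-\lambda\E[f]\E[g]+\mu.
\]
Fix a Boolean $f$. Then $\|p(f,0)\|=\sqrt\mu$. Also $\|p(f,g)\|\le\sqrt{1+\mu}$ for Boolean $g$, and by multilinearity for all $[0,1]$-valued~$g$.

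Let $1_y$ be the indicator of the point $y$. Let $R_y$ be the multilinear polynomial, of degree at most~$d$, whose values at Boolean $f$ are
\[
  R_y(f)=2\,p(f,0)\cdot\bigl(p(f,1_y)-p(f,0)\bigr).
\]
This is at most $\|p(f,1_y)\|^2-\|p(f,0)\|^2$, so
\begin{equation}\label{eq:R-upper}
  R_y(f)\ \le\ 2^{-n}\bigl(T_\rho f(y)-\lambda\E[f]\bigr).
\end{equation}

For $B\subseteq\bn$, consider the polynomial $t\mapsto2\,p(f,0)\cdot p(f,t1_B)$. It has degree at most $d/2$ and is bounded in absolute value by $2\sqrt{\mu(1+\mu)}$ on $[0,1]$. Its derivative at $0$ is $\sum_{y\in B}R_y(f)$. Apply Markov's inequality with $B=\{y:R_y(f)>0\}$ and with its complement. This gives
\begin{equation}\label{eq:R-norm}
  \sum_y|R_y(f)|\ \le\ M:=2d^2\sqrt{\mu(1+\mu)}.
\end{equation}
By multilinearity, \eqref{eq:R-upper} and~\eqref{eq:R-norm} extend to all $[0,1]$-valued~$f$.

We test these inequalities on the functions
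\[
  F_y(x)=\Bigl(\frac{x\cdot y/n-\rho}{2}\Bigr)^{2m}\in[0,1].
\]
The value $F_y(x)$ is the inner product of the $(2m)$th tensor powers of $\frac1{\sqrt2}(x/\sqrt n,\sqrt\rho)$ and $\frac1{\sqrt2}(y/\sqrt n,-\sqrt\rho)$. Both vectors have norm at most~$1$. Summing~\eqref{eq:R-upper} at $f=F_y$ over $y$, and using Lemma~\ref{lem:decouple}, we get
\begin{equation}\label{eq:tested}
  \lambda\E_{x,y\text{ independent}}[F_y(x)]\ \le\ \E_{x,y\ \rho\text{-correlated}}[F_y(x)]+2\cdot41^dM.
\end{equation}

The expectation on the left is at least $(\rho/2)^{2m}$, by Jensen's inequality. The one on the right is $n^{-2m}\E[(\sum_i\xi_i)^{2m}]$, where the variables $\xi_i=(x_iy_i-\rho)/2$ are independent with mean zero. If $\xi'$ is an independent copy of $\xi$, then each $\xi_i-\xi_i'$ is symmetric and bounded by~$1$. Its even moments are thus at most those of a standard Gaussian, and
\[
  \E\Bigl[\Bigl(\sum_i\xi_i\Bigr)^{2m}\Bigr]\le\E\Bigl[\Bigl(\sum_i(\xi_i-\xi_i')\Bigr)^{2m}\Bigr]\le(2m-1)!!\,n^m\le(mn)^m.
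\]
Substitute these bounds into~\eqref{eq:tested} and use $4d^2\,41^d\le200^d$.
\end{proof}

\section{Unequal exponents in SOS}\label{sec:unequal}

We turn to Theorem~\ref{thm:unequal}. The following lemma lets us treat $f$ and $g$ separately in the two-point inequality.

\begin{lemma}\label{lem:matrix}
Let $m\ge2$ be even and let $r$ be real with $r^2\le1-\frac1m$. For real $F_0,F_1$ put
\[
  C=\frac{F_0^m+F_1^m}2,\qquad S=\frac{F_0^m-F_1^m}2,\qquad D=\Bigl(\frac{F_0+F_1}2\Bigr)^m.
\]
For either choice of sign, the matrix $\begin{pmatrix}C+rS&\pm D\\ \pm D&C-rS\end{pmatrix}$ is positive semidefinite.
\end{lemma}
\begin{proof}
The diagonal is nonnegative because $|S|\le C$. It remains to show that $C^2-r^2S^2\ge D^2$. By homogeneity and continuity we may take $F_0=1+a$ and $F_1=1-a$, so that $D=1$. All terms of $S=\sum_{j\text{ odd}}\binom mja^j$ have the same sign, whence $|S|\ge m|a|$. Since $t^m$ is convex on $\R$, we also have $(1-a^2)^m\ge1-ma^2$. Therefore
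\[
  C^2-r^2S^2\ \ge\ (C^2-S^2)+\frac{S^2}m\ \ge\ (1-a^2)^m+ma^2\ \ge\ 1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unequal}]
First let $n=1$. Write $\rho=rr'$ with $r^2\le1-\frac1{2k}$ and $r'^2\le1-\frac1{2\ell}$. Form $C,S,D$ from the two values of $f$ with $m=2k$, and form $C',S',D'$ from those of $g$ with $m=2\ell$. Set
\[
  M=\begin{pmatrix}C+rS&D\\ D&C-rS\end{pmatrix},\qquad
  M'=\begin{pmatrix}C'+r'S'&-D'\\ -D'&C'-r'S'\end{pmatrix}.
\]
By Lemma~\ref{lem:matrix} and Fact~\ref{fact:clr}, we have $M=\sum_iu_iu_i^\top$ and $M'=\sum_jv_jv_j^\top$, where the $u_i$ have degree $k$ and the $v_j$ have degree~$\ell$. Hence
\[
  \la f^{2k},T_\rho(g^{2\ell})\ra-\E[f]^{2k}\E[g]^{2\ell}
  =CC'+\rho SS'-DD'=\tfrac12\tr(MM')=\tfrac12\sum_{i,j}(u_i^\top v_j)^2.
\]

For $n>1$ we use the induction of~\cite{KOTZ16}. Let $(s,t)$ be a $\rho$-correlated pair of bits, and let $f_s,g_t$ be obtained by fixing the last coordinate. Then
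\[
  \proves{2k+2\ell}\quad
  \la f^{2k},T_\rho(g^{2\ell})\ra=\E_{s,t}\la f_s^{2k},T_\rho(g_t^{2\ell})\ra
  \ \ge\ \E_{s,t}\bigl[\E[f_s]^{2k}\E[g_t]^{2\ell}\bigr]\ \ge\ \E[f]^{2k}\E[g]^{2\ell}.
\]
The first inequality is the induction hypothesis. The second is the case $n=1$, with linear forms substituted for its indeterminates.

To see that the range of $\rho$ is optimal, take $f=1+ax_1$ and $g=1-bx_1$. Up to terms of higher order in $(a,b)$, the difference of the two sides is $\binom{2k}2a^2+\binom{2\ell}2b^2-4k\ell\rho\,ab$. This form is nonnegative only if $\rho^2\le(1-\frac1{2k})(1-\frac1{2\ell})$.
\end{proof}

Theorem~\ref{thm:main} now lets us scale both exponents without raising the degree.

\begin{corollary}\label{cor:unequal}
Let $k,\ell\in\N^+$ and $\sigma=\sqrt{(1-\frac1{2k})(1-\frac1{2\ell})}$. Let $\kappa\ge2$ be real and put $\rho=1-\frac{1-\sigma}\kappa$. For all $\eta>0$,
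\[
  \calB\quad\proves{2k+2\ell}\quad\la f,T_\rho g\ra\ \ge\ L_{\kappa,\eta}\bigl(\E[f]^{2k}\E[g]^{2\ell}\bigr).
\]
\end{corollary}
\begin{proof}
Let $z$ be a $\sigma$-random restriction. By Fact~\ref{fact:restrict} and Theorem~\ref{thm:main},
\[
  \calB\quad\proves{4}\quad\la f,T_\rho g\ra=\E_z\la f_z,T_{1-1/\kappa}\,g_z\ra\ \ge\ \E_z L_{\kappa,\eta}(\E[f_z]\E[g_z])=L_{\kappa,\eta}(\la f,T_\sigma g\ra).
\]
Now $\la f,T_\sigma g\ra\equiv\la f^{2k},T_\sigma(g^{2\ell})\ra$ and $L_{\kappa,\eta}$ has positive slope, so Theorem~\ref{thm:unequal} applies.
\end{proof}

The corollary corresponds to $p=\frac1{2k\kappa}$ and $q=\frac1{2\ell\kappa}$. We have $1-\rho\le\frac{p+q}{1+\sigma}$, while $1-\sqrt{(1-p)(1-q)}\ge\frac{p+q}2$. So the noise used is within a factor $1+O(1/\min\{k,\ell\})$ of Borell's, uniformly in~$\kappa$.

\section{The density Frankl--R\"odl Theorem in degree 4}\label{sec:fr}

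In this section we prove Theorem~\ref{thm:fr}. Put $s=\gamma n$, so that $s$ and $n$ have the same parity. Let $P_r$ be the average of $f(x)f(y)$ over pairs at Hamming distance $n-r$. Our goal is a lower bound on~$P_s$.

Theorem~\ref{thm:main} bounds an average of the $P_r$ over a range of~$r$. To reach the single value $s$, we compare $P_s$ with $P_r^2$ for $r$ slightly below~$2s$. This requires an estimate of a standard kind for Krawtchouk polynomials.

\begin{lemma}\label{lem:kraw}
Let $t$ be even with $0<t<r/2$, and put $\sigma=1-2t/r$. Let $u\in\{-1,1\}^r$ be uniform among the strings with exactly $t$ entries $-1$, and let $K(j)=\E[u_1\cdots u_j]$. Then for $0\le j\le r$,
\[
  K(j)\ \ge\ -(r+1)\,e^{-\sigma^2(1-\sigma^2)r/8}.
\]
\end{lemma}
\begin{proof}
Since $t$ is even, $K(r-j)=K(j)$, and we may assume $j\le r/2$. Multiplying $\sum_iu_i=\sigma r$ by $u_1\cdots u_j$ and averaging gives
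\[
  (r-j)K(j+1)=\sigma rK(j)-jK(j-1).
\]
We have $K(0)=1$ and $K(1)=\sigma$. If $1\le j\le\sigma^2r/4$ and $K(j)\ge\frac\sigma2K(j-1)>0$, the right side is at least $\frac{\sigma r}2K(j)$, so $K(j+1)\ge\frac\sigma2K(j)$. By induction, $K(j)>0$ for $j\le\sigma^2r/4$.

For larger $j$, let $\tau=t/r$ and $b=\Pr[\mathrm{Bin}(r,\tau)=t]$. As $t$ is the mode, $b\ge\frac1{r+1}$. The number $bK(j)$ is the coefficient of $w^t$ in
\[
  (1-\tau-\tau w)^j(1-\tau+\tau w)^{r-j}=\bigl((1-\tau)^2-\tau^2w^2\bigr)^j(1-\tau+\tau w)^{r-2j}.
\]
On $|w|=1$ this has modulus at most $(\frac{1+\sigma^2}2)^j\le e^{-(1-\sigma^2)j/2}$. Cauchy's estimate and $j>\sigma^2r/4$ finish the proof.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $s<r<2s$ with $r-s$ even. Put $\sigma=2s/r-1$ and $\delta_r=(r+1)e^{-\sigma^2(1-\sigma^2)r/8}$. Then
\[
  \calB\quad\proves{4}\quad P_s\ \ge\ P_r^2-\delta_r.
\]
\end{lemma}
\begin{proof}
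Choose a uniformly random set $D$ of $r$ coordinates and a uniformly random assignment $z$ to the others. For $u\in\{-1,1\}^D$ let $h(u)=f(u,z)f(u,-z)$. Then $\E_{D,z}[\wh h(\emptyset)]=P_r$.

Let $(u,u')$ be a uniformly random pair at distance $t=r-s$, and note that $1-2t/r=\sigma$. Put
\[
  A=f(u,z)f(u',-z),\qquad B=f(u',z)f(u,-z).
\]
Each of $A$ and $B$ evaluates $f$ on a uniformly random pair at distance $n-r+t=n-s$. Also $A+B-2h(u)h(u')\equiv(A-B)^2$. Thus
\[
  \calB\quad\proves{4}\quad P_s\ \ge\ \E_{D,z}\E_{u,u'}[h(u)h(u')]
  =\E_{D,z}\sum_{S\subseteq D}K(|S|)\,\wh h(S)^2
  \ \ge\ \E_{D,z}\bigl[\wh h(\emptyset)^2-\delta_r\E[h^2]\bigr],
\]
by Lemma~\ref{lem:kraw} and Parseval's identity. Finally, $1-h(u)^2\equiv(1-h(u))^2$, and $\E_{D,z}[\wh h(\emptyset)^2]-P_r^2=\E_{D,z}[(\wh h(\emptyset)-P_r)^2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fr}]
All polynomial inequalities below are derived in degree~$4$ from the axioms of the theorem. Set
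\[
  \rho=1-\frac{4\gamma}{1+\eps},\qquad \kappa=\max\Bigl\{2,\frac1{1-\rho}\Bigr\},\qquad \eta=\frac{\alpha^2}4,\qquad \beta=\eta^\kappa\le\frac1{16}.
\]
Let $r$ be the Hamming distance of a $\rho$-correlated pair. It is binomial with mean $m=2s/(1+\eps)\ge4s/3$.

Write $f=f_0+f_1$, where $f_0$ and $f_1$ are supported on the strings of even and odd weight. Apply Theorem~\ref{thm:main} to $f_i(x)$ and $f_i(-y)$, and sum over $i=0,1$. The strings $x$ and $-y$ have the same parity exactly when $r-s$ is even. Hence
\begin{equation}\label{eq:average}
  \E_r\bigl[1_{r-s\text{ even}}\,P_r\bigr]\ \ge\ 2\beta+\kappa\eta^{\kappa-1}\Bigl(\E[f_0]^2+\E[f_1]^2-\frac{\alpha^2}2\Bigr)\ \ge\ 2\beta.
\end{equation}
For the last step, the quantity in parentheses equals
\[
  \tfrac12(\E[f_0]-\E[f_1])^2+\tfrac12(\E[f]-\alpha)^2+\alpha(\E[f]-\alpha).
\]

Call $r$ \emph{typical} if $|r-m|\le\eps m/4$. By the Chernoff bound, $r$ is atypical with probability at most $2e^{-\eps^2m/48}\le2e^{-\eps^2s/36}$. For typical $r$, the number $\sigma=2s/r-1$ lies in $[\frac{2\eps}3,\frac57]$. It follows that $s<r<2s$ and that $\delta_r\le\delta:=2s\,e^{-\eps^2s/40}$.

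We claim that for every $r$,
\[
  P_s\ \ge\ 2\beta\,1_{r-s\text{ even}}\,P_r-\beta^2-\delta-1_{r\text{ atypical}}.
\]
If $r$ is typical and $r-s$ is even, this follows from Lemma~\ref{lem:transfer} and $(P_r-\beta)^2\ge0$. Otherwise it follows from $P_s\ge0$ and $P_r\le1$. These hold because $f(x)f(y)$ and $1-f(x)f(y)$ are congruent to their squares.

Averaging the claim over $r$ and using~\eqref{eq:average} gives $P_s\ge3\beta^2-4s\,e^{-\eps^2s/40}$. Since $\beta^2=(\alpha/2)^{4\kappa}$ and $4\kappa=\max\{8,(1+\eps)/\gamma\}$, the theorem follows.
\end{proof}

\section{Conclusions}

For equal exponents, the tangent-line form of reverse hypercontractivity has a degree-$4$ proof when $q\le1/2$ and no constant-degree proof when $q>1/2$. We leave three questions open.

First, our results for unequal exponents are exact only when $1/p$ and $1/q$ are even integers, and their degree depends on the exponents. Does one fixed degree give the sharp inequality for all real $p,q\le1/2$? Corollary~\ref{cor:unequal} gives only an approximate version.

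Second, Theorem~\ref{thm:lower} concerns proofs of the inequality from the Boolean axioms alone. It does not rule out a constant-degree refutation of a system such as $\{\E[f]=\alpha,\ \E[g]=\beta,\ \la f,T_\rho g\ra\le\delta\}$, in which the hypotheses may be multiplied by polynomials. Can such refutations reach the exponent $1/(1-\rho)$ for every $\rho<1/2$?

Third, our lower bound $\Omega(n)$ is logarithmic in the number of indeterminates. We do not know the true degree for $q>1/2$.

\begin{thebibliography}{MOR{$^+$}06}

\bibitem[BBH{$^+$}12]{BBH+12}
Boaz Barak, Fernando Brand\~ao, Aram Harrow, Jonathan Kelner, David Steurer, and Yuan Zhou.
\newblock Hypercontractivity, sum-of-squares proofs, and their applications.
\newblock In {\em Proceedings of STOC}, pages 307--326, 2012.

\bibitem[BE95]{BE95}
Peter Borwein and Tam\'as Erd\'elyi.
\newblock {\em Polynomials and Polynomial Inequalities}.
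\newblock Springer, 1995.

\bibitem[Bec75]{Bec75}
William Beckner.
\newblock Inequalities in Fourier analysis.
\newblock {\em Annals of Mathematics}, 102:159--182, 1975.

\bibitem[BHK24]{BHK24}
Mitali Bafna, Jun-Ting Hsieh, and Pravesh Kothari.
\newblock Rounding large independent sets on expanders.
\newblock arXiv:2405.10238, 2024.

\bibitem[BHM12]{BHM12}
Siavosh Benabbas, Hamed Hatami, and Avner Magen.
\newblock An isoperimetric inequality for the Hamming cube with applications for integrality gaps in degree-bounded graphs.
\newblock Manuscript, 2012.

\bibitem[Bor82]{Bor82}
Christer Borell.
\newblock Positivity improving operators and hypercontractivity.
\newblock {\em Mathematische Zeitschrift}, 180:225--234, 1982.

\bibitem[CLR80]{CLR80}
Man-Duen Choi, Tsit-Yuen Lam, and Bruce Reznick.
\newblock Real zeros of positive semidefinite forms.~I.
\newblock {\em Mathematische Zeitschrift}, 171:1--26, 1980.

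\bibitem[DMN13]{DMN13}
Anindya De, Elchanan Mossel, and Joe Neeman.
\newblock Majority is Stablest: discrete and SoS.
\newblock In {\em Proceedings of STOC}, 2013.

\bibitem[DNS22]{DNS22}
Anindya De, Shivam Nadimpalli, and Rocco Servedio.
\newblock Quantitative correlation inequalities via extremal power series.
\newblock {\em Probability Theory and Related Fields}, 183, 2022.

\bibitem[Far26]{Far26}
Sohail Farhangi.
\newblock Sharp $s$-nice recurrence without the van der Corput property.
\newblock arXiv:2611.28496, 2026.

\bibitem[FR87]{FR87}
P\'eter Frankl and Vojt\v{e}ch R\"odl.
\newblock Forbidden intersections.
\newblock {\em Transactions of the American Mathematical Society}, 300(1):259--286, 1987.

\bibitem[GV01]{GV01}
Dima Grigoriev and Nicolai Vorobjov.
\newblock Complexity of Null- and Positivstellensatz proofs.
\newblock {\em Annals of Pure and Applied Logic}, 113(1):153--160, 2001.

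\bibitem[KOTZ16]{KOTZ16}
Manuel Kauers, Ryan O'Donnell, Li-Yang Tan, and Yuan Zhou.
\newblock Hypercontractive inequalities via SOS, and the Frankl--R\"odl graph.
\newblock {\em Discrete Analysis}, 2016:4. arXiv:1212.5324.

\bibitem[Kri79]{Kri79}
Jean-Louis Krivine.
\newblock Constantes de Grothendieck et fonctions de type positif sur les sph\`eres.
\newblock {\em Advances in Mathematics}, 31:16--30, 1979.

\bibitem[Las00]{Las00}
Jean Lasserre.
\newblock Optimisation globale et th\'eorie des moments.
\newblock {\em Comptes Rendus de l'Acad\'emie des Sciences}, 331(11):929--934, 2000.

\bibitem[MOR{$^+$}06]{MOR+06}
Elchanan Mossel, Ryan O'Donnell, Oded Regev, Jeffrey Steif, and Benjamin Sudakov.
\newblock Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality.
\newblock {\em Israel Journal of Mathematics}, 154:299--336, 2006.

\bibitem[MOS13]{MOS13}
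Elchanan Mossel, Krzysztof Oleszkiewicz, and Arnab Sen.
\newblock On reverse hypercontractivity.
\newblock {\em Geometric and Functional Analysis}, 23:1062--1097, 2013.

\bibitem[OZ13]{OZ13}
Ryan O'Donnell and Yuan Zhou.
\newblock Approximability and proof complexity.
\newblock In {\em Proceedings of SODA}, 2013.

\bibitem[Par00]{Par00}
Pablo Parrilo.
\newblock {\em Structured Semidefinite Programs and Semialgebraic Geometry Methods in Robustness and Optimization}.
\newblock PhD thesis, California Institute of Technology, 2000.

\bibitem[Ste56]{Ste56}
Elias Stein.
\newblock Interpolation of linear operators.
\newblock {\em Transactions of the American Mathematical Society}, 83:482--492, 1956.

\bibitem[Wid61]{Wid61}
David Widder.
\newblock Functions harmonic in a strip.
\newblock {\em Proceedings of the American Mathematical Society}, 12:67--72, 1961.

\end{thebibliography}

\end{document}
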